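\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Bn}{{\mathbf B}_{\mathbf n}}
\newcommand{\Bm}{{\mathbf B}_{\mathbf m}}
\newcommand{\An}{{\mathcal A}_{\mathbf n}}
\newcommand{\Fn}{{\mathbf F}_{\mathbf n}^\infty}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\PhiU}{\boldsymbol\Phi_{\mathbf U}}
\newcommand{\PsiL}{\boldsymbol\Psi_{\boldsymbol\lambda}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Automorphisms of noncommutative polyballs]{A short proof of the structure theorem for automorphisms of noncommutative polyballs}
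\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu showed that every free holomorphic automorphism of the regular polyball $\Bn$ is composed of M\"obius maps, unitary rotations and a permutation of the factors. We give a short, self-contained proof. Once the origin is fixed, Cauchy's formula identifies the linear terms, and Parseval's identity on the Fock space leaves no room for any other term. Cartan's theorems, Berezin transforms and the Ligocka--Tsyganov theorem are not needed. The same argument classifies the regular polyballs up to free biholomorphism and yields the isomorphisms
$$
\Aut(\Bn)\simeq \Aut(\Bn(\CC))\simeq \Aut_{\An}(C^*(\bS))\simeq \Aut_u(\An)\simeq\Aut_u(\Fn).
$$
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Free holomorphic functions on regular polyballs
\item[2.] M\"obius maps and a Schwarz type lemma
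\item[3.] Holomorphic automorphisms of regular polyballs
\item[4.] Automorphisms of the associated operator algebras
\end{enumerate}
\quad References
}

\section*{Introduction}

The automorphisms of the noncommutative unit ball, and of the operator algebras attached to it, were studied by Voiculescu \cite{Vo}, by Davidson and Pitts \cite{DP}, by Helton, Klep, McCullough and Slinglend \cite{HKMS}, and by Popescu \cite{Po-ball}. In \cite{Po}, Popescu passed from one ball to several commuting ones and determined the automorphism group of the regular polyball. The purpose of this paper is to prove his theorem by elementary means.

Let $\cH$ be a Hilbert space and let ${\bf n}=(n_1,\ldots,n_k)\in\NN^k$. A row of operators $Y=(Y_1,\ldots,Y_n)$ on $\cH$ is normed as an operator from $\cH^n$ to $\cH$, and we put $\phi_Y(A):=\sum_j Y_jAY_j^*$. The {\it regular polyball} $\Bn(\cH)$ consists of the tuples $\bX=(X_1,\ldots,X_k)$ of rows $X_i\in B(\cH)^{n_i}$ such that $\|X_i\|<1$, entries from different rows commute, and
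$$
{\bf \Delta_X}(I):=(id-\phi_{X_1})\circ\cdots\circ(id-\phi_{X_k})(I)>0.
$$
Here $A>0$ means that $A$ is positive and invertible. In particular, $\Bn(\CC)$ is a product of open Euclidean balls.

Three kinds of maps act on polyballs. A permutation $\sigma$ and unitary matrices $U_i\in M_{n_i}(\CC)$ give
$$
p_\sigma(\bX):=(X_{\sigma(1)},\ldots,X_{\sigma(k)}),\qquad \PhiU(\bX):=(X_1U_1,\ldots,X_kU_k).
$$
A point $\boldsymbol\lambda\in\Bn(\CC)$ gives $\PsiL(\bX):=(\Psi_{\lambda_1}(X_1),\ldots,\Psi_{\lambda_k}(X_k))$, where, for a scalar row $\lambda$ of norm less than one,
$$
\Psi_\lambda(Y):=\lambda-(1-\|\lambda\|^2)^{1/2}(I-Y\lambda^*)^{-1}\,Y\,(I-\lambda^*\lambda)^{1/2}.
$$
The main result of \cite{Po} (Theorems 3.6, 3.8 and 3.10 there) says that every free biholomorphic map between regular polyballs has a unique factorization
$$
F=p_\sigma\circ\PhiU\circ\PsiL,
$$
and that restriction to scalar points is an isomorphism $\Aut(\Bn)\simeq\Aut(\Bn(\CC))$.

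The proof in \cite{Po} has four ingredients: a composition theorem obtained from Berezin transforms, a free version of Cartan's uniqueness theorem \cite{Ca}, a free version of his linearity theorem, and the description of biholomorphisms of product domains due to Rudin \cite{Ru}, Ligocka \cite{Li} and Tsyganov \cite{Ts}. The shortest related argument known to us is that of McCarthy and Timoney \cite[Theorem 7 and Example 8]{MT}. They apply Cartan's theorems at each matrix level and then quote the classical result for the polydisc. Their domains are open at every level, which the regular polyball is not when $k\geq2$. For Cartan type results on noncommutative varieties, see \cite{SSS}. We use none of these results.

In Section 1, we note that a free holomorphic function bounded by $1$ has a coefficient sequence of $\ell^2$-norm at most $1$. We also show that pointwise limits of free holomorphic functions are free holomorphic, which settles composition. In Section 2, a single algebraic identity shows that $\PsiL$ preserves the polyball, and Cauchy's formula shows that a biholomorphism fixing $0$ has linear part $p_\sigma\circ\PhiU$. In Section 3, we combine these facts. The linear coefficients of each entry already have $\ell^2$-norm $1$, so all its other coefficients vanish. The scalar theorem is proved in the same way. In Section 4, we deduce the identifications of $\Aut(\Bn)$ with automorphism groups of operator algebras \cite[Theorems 4.5, 5.3 and 5.5]{Po}. The other topics of \cite{Po}, such as the topology of the group, are not treated here.

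The individual devices have a history. Power and Solel \cite[proof of Theorem 4.2]{PS} use the vacuum vector to show that a contraction equal to a creation operator plus higher order terms has no higher order terms. Similar reasoning occurs for subproduct systems \cite{SS}, and a coefficient inequality is used for other purposes in \cite[Proposition 2.5]{Po}. The Schwarz lemma for unit balls of normed spaces is classical \cite{Ha}, and we claim no novelty for the scalar arguments. The case $A=I$ of identity \eqref{defect} is in \cite{Po-ball}. Section 4 follows Voiculescu's construction of unitaries, as presented in \cite{PS}, and the passage to characters used in \cite{DP}. Our contribution is to show that these devices, together with the limit argument of Section 1, suffice for the whole theorem.

\section{Free holomorphic functions on regular polyballs}

In this section, we describe free holomorphic functions by the size of their coefficients and deduce that they can be composed.

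Let $\FF_{\bf n}^+:=\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$ be the product of the unital free semigroups on $n_1,\ldots,n_k$ generators. For $\alpha=(\alpha_1,\ldots,\alpha_k)\in\FF_{\bf n}^+$, let $|\alpha|$ be the total length and let $X_\alpha:=X_{1,\alpha_1}\cdots X_{k,\alpha_k}$ be the corresponding monomial. The space $\cF_{\bf n}:=\ell^2(\FF_{\bf n}^+)$ is a tensor product of $k$ full Fock spaces. Its standard basis is $\{e_\alpha\}$, and $1$ denotes the basis vector of the empty word. The left creation operators $\bS=\{\bS_{i,j}\}$ are defined by $\bS_\alpha e_\beta=e_{\alpha\beta}$. For $0<r<1$ we have $r\bS\in\Bn(\cF_{\bf n})$, because ${\bf\Delta}_{r\bS}(I)$ is a tensor product of $k$ operators, each at least $(1-r^2)I$.

We fix one infinite dimensional Hilbert space $\cH$ and write $\Bn:=\Bn(\cH)$. Since $\cH\cong\cF_{\bf n}\otimes\cH$, we may regard $r\bS$, that is, $r\bS\otimes I$, as a point of $\Bn$. A point $z\in\Bn(\CC)$ is identified with $zI$. A power series $f=\sum_\alpha a_\alpha Z_\alpha$ with complex coefficients is {\it free holomorphic} if its partial sums $f_d:=\sum_{|\alpha|\leq d}a_\alpha Z_\alpha$ converge in norm at each point of $\Bn$. For any power series, set
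$$
\|f\|_r:=\Big(\sum_\alpha r^{2|\alpha|}|a_\alpha|^2\Big)^{1/2},\qquad 0<r<1.
$$

\begin{lemma}\label{norms}
A power series $f$ is free holomorphic if and only if $\|f\|_r<\infty$ for all $r\in(0,1)$. In this case,
\begin{equation}\label{lower}
\|f\|_r\leq\|f(r\bS)\|,
\end{equation}
and, for $\bX\in\Bn$ with $\max_i\|X_i\|\leq s<r<1$,
\begin{equation}\label{upper}
\|f(\bX)\|\leq(1-s^2/r^2)^{-k/2}\|f\|_r.
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is free holomorphic, then $\|f_d\|_r=\|f_d(r\bS)1\|\leq\|f_d(r\bS)\|$, and \eqref{lower} follows as $d\to\infty$. For the converse, the inequalities $\phi_{X_i}(I)\leq s^2I$ give
$$
\sum_\alpha r^{-2|\alpha|}X_\alpha X_\alpha^*=\sum_{p_1,\ldots,p_k\geq0}r^{-2(p_1+\cdots+p_k)}\phi_{X_1}^{p_1}\cdots\phi_{X_k}^{p_k}(I)\leq(1-s^2/r^2)^{-k}I.
$$
If $f$ is a polynomial, then $f(\bX)$ is the row $[r^{-|\alpha|}X_\alpha]$ times the column $[r^{|\alpha|}a_\alpha I]$, so \eqref{upper} holds. Applying this to finite sums of terms from the tail of a series with $\|f\|_r<\infty$, we see that the series converges unconditionally at $\bX$ and satisfies \eqref{upper}.
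\end{proof}

The proof shows that neither the choice of $\cH$ nor the grouping of the terms affects the definition, which therefore agrees with that of \cite{Po}. By \eqref{lower}, the function determines the coefficients, and letting $r\to1$ gives
\begin{equation}\label{parseval}
\sum_\alpha|a_\alpha|^2\leq\sup_{\bX\in\Bn}\|f(\bX)\|^2.
\end{equation}
By \eqref{upper}, the series converges locally uniformly on $\Bn(\CC)$. Thus the restriction of $f$ to scalar points is holomorphic, and its first partial derivatives at $0$ are the coefficients of $f$ of degree one.

A map between polyballs is {\it free holomorphic} if all its entries are. It is {\it free biholomorphic} if it also has a free holomorphic inverse.

\begin{proposition}\label{compose}
The class of free holomorphic functions on $\Bn$ is closed under pointwise norm limits of sequences, under sums and under products. If $F:\Bn\to\Bm$ is free holomorphic and $f$ is free holomorphic on $\Bm$, then $f\circ F$ is free holomorphic.
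\end{proposition}

\begin{proof}
Suppose that the free holomorphic functions $g_\nu$ converge at every point. They converge at $r\bS$, so by \eqref{lower} they form a Cauchy sequence in each norm $\|\cdot\|_r$. Their coefficientwise limit $g$ then satisfies $\|g_\nu-g\|_r\to0$ for all $r$. By Lemma \ref{norms}, $g$ is free holomorphic and $g_\nu(\bX)\to g(\bX)$ for all $\bX$.

Sums are clear, and a product $gh$ is the pointwise limit of the polynomials $g_dh_d$. Hence each $f_d\circ F$ is free holomorphic, and so is the pointwise limit $f\circ F$.
\end{proof}

In particular, the free biholomorphic self-maps of $\Bn$ form a group, denoted by $\Aut(\Bn)$.

\section{M\"obius maps and a Schwarz type lemma}

In this section, we check that the three kinds of maps above are free biholomorphic. We then find the derivative of a scalar biholomorphism that fixes the origin.

\begin{lemma}\label{mobius}
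Let $\lambda\in\CC^n$ with $\|\lambda\|<1$, let $Y\in B(\cH)^n$ with $\|Y\|\leq1$, and put $V:=\Psi_\lambda(Y)$ and $C:=(1-\|\lambda\|^2)^{1/2}(I-Y\lambda^*)^{-1}$. Then
\begin{equation}\label{defect}
A-\phi_V(A)=C\,(A-\phi_Y(A))\,C^*,\qquad A\in B(\cH).
\end{equation}
Moreover, $\|V\|\leq1$ and $\Psi_\lambda(V)=Y$.
\end{lemma}

\begin{proof}
For a unitary matrix $U$, replacing $(\lambda,Y)$ by $(\lambda U,YU)$ replaces $V$ by $VU$ and leaves $C$, $\phi_Y$ and $\phi_V$ unchanged. So we may assume that $\lambda=(t,0,\ldots,0)$ with $0\leq t<1$. With $s:=(1-t^2)^{1/2}$ and $D:=I-tY_1$, we have $C=sD^{-1}$ and
\begin{equation}\label{normal}
V=D^{-1}(tI-Y_1,\,-sY_2,\ldots,\,-sY_n).
\end{equation}
Expanding the products gives
$$
DAD^*-(tI-Y_1)A(tI-Y_1)^*=s^2(A-Y_1AY_1^*).
$$
Subtract $s^2\sum_{j\geq2}Y_jAY_j^*$ from both sides, and multiply by $D^{-1}$ on the left and by its adjoint on the right. The result is \eqref{defect}. Taking $A=I$ gives $\|V\|\leq1$. Finally,
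$$
I-tV_1=s^2D^{-1},\qquad (tI-V_1,\,-sV_2,\ldots,\,-sV_n)=s^2D^{-1}Y,
$$
so \eqref{normal}, with $V$ in place of $Y$, gives $\Psi_\lambda(V)=Y$.
\end{proof}

\begin{proposition}\label{standard}
The maps $\PhiU$ and $\PsiL$ belong to $\Aut(\Bn)$, and $\PsiL$ is an involution with $\PsiL(0)=\boldsymbol\lambda$. If $m_i=n_{\sigma(i)}$ for all $i$, then $p_\sigma:\Bn\to\Bm$ is free biholomorphic.
\end{proposition}

\begin{proof}
The maps $\phi_{X_i}$ commute with one another, and $\phi_{X_iU_i}=\phi_{X_i}$. This proves the assertions about $p_\sigma$ and $\PhiU$, whose inverses are of the same kind.

By the Neumann series and Proposition \ref{compose}, the entries of $\PsiL$ are free holomorphic. Let $\bX\in\Bn$, and let $V_i$ and $C_i$ be given by Lemma \ref{mobius} for the pair $(\lambda_i,X_i)$. Both $C_i$ and the entries of $V_i$ lie in the closed unital algebra generated by the entries of $X_i$. Hence entries from different rows $V_i$ commute, and the map $A\mapsto C_iAC_i^*$ commutes with $\phi_{X_l}$ for $l\neq i$. With the invertible operator $C:=C_1\cdots C_k$, identity \eqref{defect} now yields
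$$
I-V_iV_i^*=C_i(I-X_iX_i^*)C_i^*>0,\qquad {\bf\Delta}_{\PsiL(\bX)}(I)=C\,{\bf\Delta_X}(I)\,C^*>0.
$$
Thus $\PsiL$ maps $\Bn$ into itself. It is an involution by Lemma \ref{mobius}, and clearly $\PsiL(0)=\boldsymbol\lambda$.
\end{proof}

\begin{lemma}\label{schwarz}
Let ${\bf n}\in\NN^k$ and ${\bf m}\in\NN^q$, and let $f:\Bn(\CC)\to\Bm(\CC)$ be biholomorphic with $f(0)=0$. Then $k=q$ and $f'(0)=p_\sigma\circ\PhiU$ for some unitaries $U_i$ and some permutation $\sigma$ with $m_i=n_{\sigma(i)}$.
\end{lemma}

\begin{proof}
Write $f'(0)$ as $z\mapsto zL$. By the chain rule, $L$ is invertible and $L^{-1}$ is the derivative of $f^{-1}$ at $0$. The scalar polyballs are the open unit balls of the norms $\|z\|_\infty:=\max_i\|z_i\|$. Cauchy's formula
$$
zL=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}f(e^{i\theta}z)\,d\theta,\qquad \|z\|_\infty<1,
$$
shows that $L$ is contractive for these norms. So is $L^{-1}$, for the same reason. By duality, $c\mapsto Lc$ is an isometry of $\bigoplus_i\CC^{m_i}$ onto $\bigoplus_i\CC^{n_i}$ for the norms $\|c\|_1:=\sum_i\|c_i\|$ on columns.

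The closed unit ball of $\|\cdot\|_1$ is the convex hull of the unit spheres of the summands, and it lies in the Euclidean unit ball. Its extreme points are therefore exactly the points of these spheres. The spheres are connected, compact and disjoint, so $L$ carries the $q$ spheres of one space bijectively onto the $k$ spheres of the other. Hence $k=q$, and $L$ maps the $i$-th summand onto the $\sigma(i)$-th one by a unitary matrix $U_{\sigma(i)}$, for some permutation $\sigma$. This means that $(zL)_i=z_{\sigma(i)}U_{\sigma(i)}$.
\end{proof}

\section{Holomorphic automorphisms of regular polyballs}

In this section, we prove the structure theorem and compare the free and the scalar automorphism groups.

\begin{theorem}\label{main}
Let ${\bf n}\in\NN^k$ and ${\bf m}\in\NN^q$, let $F:\Bn\to\Bm$ be free biholomorphic, and put $\boldsymbol\lambda:=F^{-1}(0)$. Then $k=q$, and there are a unique permutation $\sigma$ with $m_i=n_{\sigma(i)}$ and unique unitaries $U_i\in M_{n_i}(\CC)$ such that
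$$
F=p_\sigma\circ\PhiU\circ\PsiL.
$$
Conversely, every map of this form is free biholomorphic. In particular, $\Bn$ and $\Bm$ are free biholomorphic if and only if ${\bf m}$ is a rearrangement of ${\bf n}$.
\end{theorem}

\begin{proof}
Free holomorphic maps send scalar points to scalar points, so $\boldsymbol\lambda\in\Bn(\CC)$. By Propositions \ref{compose} and \ref{standard}, $G:=F\circ\PsiL$ is free biholomorphic and $G(0)=0$. Lemma \ref{schwarz}, applied to the scalar restriction of $G$, shows that $k=q$ and that the linear part of $G$ has the form $p_\sigma\circ\PhiU$.

Let $g=\sum_\alpha a_\alpha Z_\alpha$ be an entry of $G$. Its linear coefficients form a column of a unitary matrix, and $\|g(\bX)\|<1$ on $\Bn$. So \eqref{parseval} gives
$$
1=\sum_{|\alpha|=1}|a_\alpha|^2\leq\sum_\alpha|a_\alpha|^2\leq1.
$$
Hence $g$ is linear. Therefore $G=p_\sigma\circ\PhiU$, and $F=G\circ\PsiL$ has the required form.

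The linear map $G'(0)$ determines $\sigma$ and the $U_i$, which proves uniqueness. The converse follows from Propositions \ref{compose} and \ref{standard}.
\end{proof}

The proof of Proposition \ref{standard} works on every Hilbert space. Consequently, the theorem also describes the biholomorphisms of the abstract polyballs of \cite{Po}, in which all Hilbert spaces are considered at once.

\begin{theorem}\label{scalar}
Restriction to scalar points is an isomorphism of $\Aut(\Bn)$ onto the group $\Aut(\Bn(\CC))$ of holomorphic automorphisms of the scalar polyball.
\end{theorem}

\begin{proof}
Restriction is a homomorphism. It is injective because $\boldsymbol\lambda$, $\sigma$ and the $U_i$ were read off from the scalar restriction in the preceding proof.

Now let $f\in\Aut(\Bn(\CC))$, and put $\boldsymbol\lambda:=f^{-1}(0)$ and $g:=f\circ\PsiL$. Expand $g=\sum_{d\geq1}P_d$ in homogeneous polynomials. By Lemma \ref{schwarz}, $P_1=p_\sigma\circ\PhiU$. Fix $z$ with $\|z_1\|=\cdots=\|z_k\|=1$. The $i$-th row of $g(\zeta z)=\sum_d\zeta^dP_d(z)$ has norm less than $1$ for $|\zeta|<1$, so Parseval's identity gives
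$$
1=\|P_1(z)_i\|^2\leq\sum_{d\geq1}\|P_d(z)_i\|^2\leq1.
$$
Thus, for $d\geq2$, the polynomial $P_d$ vanishes on the product of the unit spheres. By the maximum principle, applied to one row of variables at a time, $P_d=0$. Hence $f$ is the restriction of $p_\sigma\circ\PhiU\circ\PsiL$.
\end{proof}

\section{Automorphisms of the associated operator algebras}

In this section, we realize $\Aut(\Bn)$ as a group of automorphisms of the algebras generated by $\bS$. Let $\An$ and $\Fn$ be the closures of the polynomials in $\bS$ in the norm topology and the weak operator topology (WOT), respectively. We write $\Aut_u$ for the group of unitarily implemented automorphisms, and $\Aut_{\An}(C^*(\bS))$ for the group of $*$-automorphisms of $C^*(\bS)$ that map $\An$ onto itself. For $\Psi\in\Aut(\Bn)$, the formula of Theorem \ref{main} defines a tuple $\Psi(\bS)$ with entries in $\An$.

\begin{lemma}\label{unitary}
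For each $\Psi\in\Aut(\Bn)$ there is a unitary $W_\Psi$ on $\cF_{\bf n}$ such that $W_\Psi\bS_{i,j}W_\Psi^*=\Psi_{i,j}(\bS)$ for all $i,j$, and $W_\Psi\An W_\Psi^*=\An$.
\end{lemma}

\begin{proof}
Suppose first that $k=1$, so that $V:=\Psi(\bS)=\Psi_\lambda(\bS)U$. The operator $I-\bS\bS^*$ is the projection onto $\CC1$. By \eqref{defect}, $I-VV^*=\langle\cdot,\xi\rangle\xi$, where
$$
\xi:=C1=(1-\|\lambda\|^2)^{1/2}\sum_{p\geq0}(\bS\lambda^*)^p1
$$
is a unit vector. Thus $V$ is a partial isometry with range $\xi^\perp$. It is also injective. Indeed, by \eqref{normal}, this amounts to showing that the equation
$$
(tI-Y_1)h_1=s\sum_{j\geq2}Y_jh_j
$$
has only the zero solution, where $Y$ is a unitary rotation of $\bS$ and hence a row isometry. Applying $Y_1^*$ gives $h_1=tY_1^*h_1$. So $h_1=0$, and then every $h_j=0$.

Therefore $V$ is a row isometry and the vectors $V_\alpha\xi$ are orthonormal. The formula $We_\alpha:=V_\alpha\xi$ defines an isometry that intertwines the entries of $\bS$ with those of $V$. Since $\bS=\Psi_\lambda(VU^*)$, the entries of $V$ generate $\An$ as a closed unital algebra. The range of $W$ is thus invariant under $\An$. It contains $C^{-1}\xi=1$, hence every $e_\alpha$. So $W$ is the required unitary.

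For general $k$, take the tensor product of the unitaries just constructed for the pairs $(\lambda_i,U_i)$. Multiply it on the right by the permutation $P$ of the tensor factors for which $P\bS_{i,j}P^*=\bS_{\sigma(i),j}$.
\end{proof}

\begin{theorem}\label{algebras}
Let $\mathcal G$ be one of the groups $\Aut_{\An}(C^*(\bS))$, $\Aut_u(\An)$, $\Aut_u(\Fn)$. Each element of $\mathcal G$ has the form $\Gamma_\Psi(A)=W_\Psi AW_\Psi^*$ for a unique $\Psi\in\Aut(\Bn)$, and $\Psi\mapsto\Gamma_{\Psi^{-1}}$ is an isomorphism of $\Aut(\Bn)$ onto $\mathcal G$.
\end{theorem}

\begin{proof}
For $A\in\Fn$, write $A1=\sum_\alpha a_\alpha e_\alpha$, so that $\sum_\alpha|a_\alpha|^2\leq\|A\|^2$. These coefficients determine $A$, because $A$ commutes with the right translations $e_\beta\mapsto e_{\beta\gamma}$. Consequently,
\begin{equation}\label{rigid}
\|A\|\leq1\ \text{ and }\ |a_\alpha|=1\qquad\Longrightarrow\qquad A=a_\alpha\bS_\alpha.
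\end{equation}
For $z\in\Bn(\CC)$, the vector $v_z:=\sum_\alpha\bar z_\alpha e_\alpha$ satisfies $\bS_{i,j}^*v_z=\bar z_{i,j}v_z$. Hence
$$
A\mapsto A(z):=\langle A1,v_z\rangle=\sum_\alpha a_\alpha z_\alpha
$$
is a WOT-continuous character of $\Fn$. In particular $|A(z)|\leq\|A\|$, and $A(z)$ is holomorphic in $z$ by Lemma \ref{norms}.

Let $\mathfrak A$ be $\An$ with the norm topology in the first two cases, and $\Fn$ with the WOT in the third. Each $\Gamma\in\mathcal G$ acts isometrically and continuously on $\mathfrak A$, and is determined by the operators $\Gamma(\bS_{i,j})$. Put $f_\Gamma(z):=\{\Gamma(\bS_{i,j})(z)\}_{i,j}$. For a unit column $c\in\CC^{n_i}$, the operator $A=\Gamma(\bS_ic)$ is a nonscalar contraction. So $|A(0)|<1$ by \eqref{rigid}, and $|A(z)|<1$ for all $z$ by the maximum principle. Since $c$ and $i$ are arbitrary, $f_\Gamma$ maps $\Bn(\CC)$ into itself. Moreover,
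$$
\Gamma(A)(z)=A(f_\Gamma(z)),\qquad A\in\mathfrak A,
$$
since both sides are continuous characters that agree on the generators. It follows that $f_{\Gamma\Gamma'}=f_{\Gamma'}\circ f_\Gamma$. Thus $\Gamma\mapsto f_\Gamma$ is an antihomomorphism from $\mathcal G$ to $\Aut(\Bn(\CC))$.

If $f_\Gamma=id$, then the coefficient of $\bS_{i,j}$ in $\Gamma(\bS_{i,j})$ is $1$, and \eqref{rigid} gives $\Gamma=id$. So the antihomomorphism is injective. By Lemma \ref{unitary}, each $\Gamma_\Psi$ belongs to $\mathcal G$, and $f_{\Gamma_\Psi}$ is the scalar restriction of $\Psi$. Theorem \ref{scalar} completes the proof.
\end{proof}

In \cite{Po} these automorphisms are written as Berezin transforms, and that form is easily recovered. Put ${\bf T}:=\Psi(\bS)$ and $\xi:=W_\Psi1$. Then ${\bf\Delta_T}(I)$ is the projection onto $\CC\xi$, and $T_\alpha\xi=W_\Psi e_\alpha$. The Berezin kernel of ${\bf T}$ is therefore
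$$
{\bf K_T}h:=\sum_\alpha e_\alpha\otimes{\bf\Delta_T}(I)^{1/2}T_\alpha^*h=W_\Psi^*h\otimes\xi.
$$
It is a unitary onto $\cF_{\bf n}\otimes\CC\xi$, and $\Gamma_\Psi(A)={\bf K}_{\bf T}^*(A\otimes I){\bf K_T}$.

\end{document}
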